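\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\AG}{\mathrm{AG}(3,2)}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Packings of matroid bases and Schur positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The numbers of bases of a matroid that meet a fixed set in $k$ elements form a
log-concave sequence. We ask whether this inequality of Stanley and Yan holds
coefficientwise when each element has its own variable, as Mason's inequality
for independent sets was recently shown to do. For spanning trees, and more
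generally for sixth-root-of-unity matroids, we prove that every Toeplitz minor
of the sequence has nonnegative coefficients. Equivalently, the generating
functions of packings of bases are Schur positive. Conversely, a matroid whose
series-parallel extensions all have this property is a sixth-root-of-unity
matroid. For general matroids coefficientwise log-concavity fails by an
unbounded factor, and a binary matroid satisfies it exactly when it has no
$S_8$ minor.
\end{abstract}

\section{Introduction}

Let $M$ be a matroid on a finite set $E$, for instance the matroid whose bases
are the spanning trees of a connected graph (see \cite{Oxley} for terminology).
Give each element $e$ a variable $x_e$, and write $x^B=\prod_{e\in B}x_e$. A
subset $A\subseteq E$ sorts the bases $B$ according to the size of $B\cap A$.
We put
$$
a_k=\sum_{B:\,|B\cap A|=k}x^B\quad(k\in\Z),\qquad a(t)=\sum_k a_kt^k .
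$$
We say that $M$ is \textbf{coefficientwise log-concave} if
$a_k^2-a_{k-1}a_{k+1}$ has nonnegative coefficients for all $A$ and $k$. It is
\textbf{coefficientwise totally positive} if, for all $A$, every minor of the
Toeplitz matrix $(a_{j-i})_{i,j\in\Z}$ has nonnegative coefficients.

When the variables are replaced by positive numbers, the corresponding
inequalities are well studied. Stanley \cite{Stanley81} proved that the $a_k$
are log-concave for regular matroids, and Yan \cite{Yan} extended this to all
matroids using the Lorentzian polynomials of Br\"and\'en and Huh \cite{BH}.
Godsil \cite{Godsil} showed that $a(t)$ has only real zeros for regular
matroids, and Choe, Oxley, Sokal and Wagner \cite{COSW} proved the same for
several larger classes. By a theorem of Aissen, Schoenberg and Whitney
\cite{ASW}, a nonzero polynomial with nonnegative coefficients has only real
zeros if and only if all its Toeplitz minors are nonnegative.

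A coefficientwise inequality says more, since it compares tuples of bases that
use each element the same number of times. For independent sets counted by
size, coefficientwise log-concavity was conjectured by Dowling \cite{Dowling}
in 1980. It has just been proved for all matroids \cite{CCLW,ACDEHW}, which
raises the same question for the Stanley--Yan inequality. We know of no earlier
answer, even for graphs.

For example, suppose that $E$ is a disjoint union of two bases, and let $N_k$
be the number of bases $B$ such that $E\setminus B$ is a basis and
$|B\cap A|=k$. If $|A|=2k$, then the coefficient of $x^E$ in
$a_k^2-a_{k-1}a_{k+1}$ is $N_k-N_{k-1}$. In the complete graph $K_4$ the
relevant trees are the twelve Hamiltonian paths, and we get the following
table. (The last column is explained in \S~\ref{sec:packings}.)
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
$A$ & $N_0,\dots,N_{|A|}$ & packing polynomial\\
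\hline
one edge & $6,6$ & $6s_1$\\
two adjacent edges & $2,8,2$ & $2s_2+6s_{11}$\\
two disjoint edges & $4,4,4$ & $4s_2$\\
a triangle & $0,6,6,0$ & $6s_{21}$\\
a Hamiltonian path & $1,5,5,1$ & $s_3+4s_{21}$\\
\hline
\end{tabular}
\end{center}
The third row shows that no constant larger than $1$ can be put in front of
$a_{k-1}a_{k+1}$.

A \textbf{sixth-root-of-unity matroid} is one that is represented by a complex
matrix whose nonzero subdeterminants are all sixth roots of unity. These
matroids include the regular ones, and the class is closed under duality and
under adding parallel elements (see \cite{Whittle,COSW}). A
\textbf{series-parallel extension} of $M$ is obtained by repeatedly adding an
element in series or in parallel with an existing one. The \textbf{parallel
double} of $M$ is obtained by adding one parallel copy of every element, and
the \textbf{series double} is the dual of the parallel double of $M^*$. We
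shall prove the following two theorems.

\begin{theorem}\label{thm:total}
For a matroid $M$ the following are equivalent.
\begin{enumerate}
\item[(a)] $M$ is a sixth-root-of-unity matroid.
\item[(b)] $M$ and all its series-parallel extensions are coefficientwise
totally positive.
\item[(c)] The parallel double and the series double of $M$ are
coefficientwise totally positive.
\end{enumerate}
If $M$ is binary or ternary, these conditions hold if and only if $M$ itself is
coefficientwise totally positive. In particular, a binary matroid is
coefficientwise totally positive if and only if it is regular.
\end{theorem}

\begin{theorem}\label{thm:two}
A binary matroid is coefficientwise log-concave if and only if it has no minor
isomorphic to $S_8$. Moreover, for every field $\K$ and every constant $c$,
there is a matroid representable over $\K$, with a two-element subset $A$, for
which $c\,a_1^2-a_0a_2$ has a negative coefficient.
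\end{theorem}

The eight-element matroid $S_8$ is described in \S~\ref{sec:spikes}.

\subsection{Packing polynomials}\label{sec:packings}

A \textbf{packing} of order $r$ is a tuple $(B_1,\dots,B_r)$ of bases. Its
\textbf{multiplicity} is the vector $m=(m_e)_{e\in E}$, where $m_e$ is the
number of indices $c$ with $e\in B_c$. The \textbf{packing polynomial} is
$$
F_{m,A}(t_1,\dots,t_r)=\sum_{\text{packings of multiplicity }m}
t_1^{|B_1\cap A|}\cdots t_r^{|B_r\cap A|}.
$$
It is symmetric, and it is the coefficient of $x^m$ in $a(t_1)\cdots a(t_r)$. A
symmetric polynomial is \textbf{Schur positive} if it is a nonnegative
combination of Schur polynomials $s_\lambda$. The next lemma is a standard
consequence of the bialternant formula (see \cite[Chapter~7]{EC2}).

\begin{lemma}\label{lem:schur}
Fix $A$ and $r$. All $r\times r$ minors of $(a_{j-i})$ have nonnegative
coefficients if and only if $F_{m,A}(t_1,\dots,t_r)$ is Schur positive for
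every $m$.
\end{lemma}

\begin{proof}
After translating the indices, we can write the columns of a minor as
$\lambda_i+r-i$ and its rows as $\mu_j+r-j$, where $\lambda$ and $\mu$ are
partitions with at most $r$ parts. The minor is then
$\det(a_{\lambda_i-\mu_j-i+j})$. This is the coefficient of
$\prod_i t_i^{\lambda_i+r-i}$ in
$$
\det\big(t_i^{\mu_j+r-j}a(t_i)\big)
= s_\mu\, a(t_1)\cdots a(t_r)\prod_{i<j}(t_i-t_j).
$$
Hence the coefficient of $x^m$ in the minor is the coefficient of $s_\lambda$
in $s_\mu F_{m,A}$. Products of Schur polynomials are Schur positive, which
gives one direction. Taking $\mu=\varnothing$ gives the other.
\end{proof}

Pylyavskyy \cite{Pyl} used the same translation for dimer covers of a graph on
a torus, sorted by their heights along a lattice line. He proved Schur
positivity there using Kazhdan--Lusztig theory, and conjectured that those
polynomials are even $e$-positive. Packing polynomials need not be
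$e$-positive, since $4s_2=4e_1^2-4e_2$.

\subsection{Invariant tensors}

Let $\eps_1,\dots,\eps_r$ be the standard basis of $\C^r$, and let
$H=\bigwedge\C^r$ be its exterior algebra. It has an orthonormal basis $\eps_P$
indexed by the subsets $P\subseteq\{1,\dots,r\}$. Thus $H^{\otimes E}$ has an
orthonormal basis indexed by tuples $S=(S_1,\dots,S_r)$ of subsets of $E$,
where the factor at $e$ is $\eps_{\{c\,:\,e\in S_c\}}$. We write $\xi(S)$ for
the coordinates of a tensor $\xi$. There is an orthogonal decomposition
$$
H^{\otimes E}=\bigoplus_m H_m,\qquad
H_m=\bigotimes_{e\in E}{\textstyle\bigwedge^{m_e}}\C^r .
$$
The group $\SU(r)$ acts on all factors simultaneously and preserves each $H_m$.

A \textbf{certificate} of order $r$ for $M$ is a finite family of
$\SU(r)$-invariant tensors $\xi_j\in H^{\otimes E}$ such that
\begin{equation}\label{eq:cert}
\sum_j|\xi_j(S)|^2=
\begin{cases}
1&\text{if $S_1,\dots,S_r$ are all bases of $M$,}\\
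0&\text{otherwise.}
\end{cases}
\end{equation}
If we replace each tensor by its components in the spaces $H_m$, the result is
again a certificate. So we may work with one multiplicity at a time.

\begin{lemma}\label{lem:cert}
If $M$ has a certificate of order $r$, then all its packing polynomials in $r$
variables are Schur positive.
\end{lemma}

\begin{proof}
Fix $A$ and $m$. For a unitary $r\times r$ matrix $g$, let $\rho(g)$ be the
action of $g$ on the factors of $H_m$ indexed by $A$, and let $\rho'(g)$ be its
action on the other factors. These are commuting unitary representations.

Let $\xi\in H_m$ be invariant, and put
$\varphi(g)=\langle\rho(g)\xi,\xi\rangle$, with the inner product linear in its
first argument. For $h\in\SU(r)$ we have $\rho(h)\xi=\rho'(h^{-1})\xi$, so
$$
\varphi(h^{-1}gh)
=\big\langle\rho(g)\rho'(h^{-1})\xi,\ \rho'(h^{-1})\xi\big\rangle
=\varphi(g).
$$
We may therefore replace $\rho(g)$, in the definition of $\varphi$, by the Haar
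average of $\rho(h^{-1}gh)$ over $h\in\SU(r)$.

The representation $\rho$ is polynomial, so it is an orthogonal sum of
irreducible representations with characters $s_\lambda$. Each of them remains
irreducible under $\SU(r)$. By Schur's lemma the average acts on such a summand
as a scalar, and taking traces shows that the scalar is
$s_\lambda(g)/s_\lambda(1,\dots,1)$. Let $\xi_\lambda$ be the projection of
$\xi$ to the summands of type $\lambda$. Taking
$g=\operatorname{diag}(t_1,\dots,t_r)$, we get
\begin{equation}\label{eq:expansion}
\sum_S|\xi(S)|^2\,t_1^{|S_1\cap A|}\cdots t_r^{|S_r\cap A|}
=\varphi(g)
=\sum_\lambda\frac{\|\xi_\lambda\|^2}{s_\lambda(1,\dots,1)}\,
s_\lambda(t_1,\dots,t_r).
\end{equation}
This holds whenever $|t_1|=\dots=|t_r|=1$, so it is an identity of polynomials.
Now sum it over the components in $H_m$ of the tensors of a certificate. By
\eqref{eq:cert} the left-hand side becomes $F_{m,A}$.
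\end{proof}

The invariant tensor in the next proof is classical. Fraser, Lam and Le
\cite{FLL} use it to study $r$-fold dimer covers.

\begin{lemma}\label{lem:unimodular}
A sixth-root-of-unity matroid has a certificate of every order.
\end{lemma}

\begin{proof}
Represent the matroid by a matrix $V$ with independent rows
$v_1,\dots,v_d\in\C^E$, such that the maximal minor $\det V_B$ has modulus $1$
for every basis $B$. An ordering of $E$ identifies $H^{\otimes E}$ with
$\bigwedge(\C^E\otimes\C^r)$, compatibly with the action of $\SU(r)$ and, up to
signs, with the standard bases. Put
$$
\xi=\bigwedge_{c=1}^r\ \bigwedge_{i=1}^d\,(v_i\otimes\eps_c).
$$
If $W$ is the row space of $V$, then $\xi$ spans the top exterior power of
$W\otimes\C^r$. An element $h\in\SU(r)$ maps $W\otimes\C^r$ to itself with
determinant $(\det h)^d=1$, so $\xi$ is invariant. If every $S_c$ has size $d$,
then $\xi(S)=\pm\prod_c\det V_{S_c}$, and otherwise $\xi(S)=0$. Thus $\xi$
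alone is a certificate.
\end{proof}

Together, these three lemmas show that sixth-root-of-unity matroids are
coefficientwise totally positive. The argument applies to any complex matrix
$V$ with independent rows, if each basis is counted with weight
$|\det V_B|^2$. When the columns outside $A$ form an identity matrix, it
recovers the nonnegativity of the immanants of a positive semidefinite matrix,
which goes back to Schur \cite{Schur}. Formula~\eqref{eq:expansion} extends the
usual expression of an immanant as a squared norm.

\section{Excluded minors}\label{sec:excluded}

We turn to the converse in Theorem~\ref{thm:total}. Geelen, Gerards and Kapoor
\cite{GGK} proved that a matroid is a sixth-root-of-unity matroid if and only
if it has no minor isomorphic to
\begin{equation}\label{eq:list}
U_{2,5},\quad U_{3,5},\quad F_7,\quad F_7^*,\quad F_7^-,\quad (F_7^-)^*,
\quad\text{or}\quad P_8 .
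\end{equation}
The last five are already ruled out when all the variables equal $1$. For the
two uniform matroids we have to look at individual coefficients.

\subsection{Minors and duals}

\begin{lemma}\label{lem:minors}
Coefficientwise log-concavity and coefficientwise total positivity are both
preserved by taking minors and duals of matroids.
\end{lemma}

\begin{proof}
Let $A\subseteq E\setminus\{e\}$, and consider an $r\times r$ Toeplitz minor
for $M$. If $e$ is not a coloop, setting $x_e=0$ gives the corresponding minor
for $M\setminus e$. If $e$ is not a loop, taking the coefficient of $x_e^r$
gives the one for $M/e$. For a loop or a coloop, deletion and contraction
agree, so this covers all cases.

The sequence for $M^*$ is $a_k^*(x)=x^E a_{|A|-k}(x^{-1})$, where $x^{-1}$
means that every variable is inverted. Reversing a sequence transposes its
Toeplitz matrix, and inverting the variables only relabels the monomials.
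\end{proof}

\subsection{Three matroids with nonreal zeros}

The following examples come from \cite[\S~11]{COSW}.

\begin{lemma}\label{lem:nonreal}
None of $F_7$, $F_7^-$, $P_8$ is coefficientwise totally positive.
\end{lemma}

\begin{proof}
Set every $x_e=1$. By \cite{ASW}, it suffices to find a set $A$ for which
$a(t)$ has a nonreal zero.

In the Fano plane $F_7$, let $A$ be a line. Of the $28$ bases, $4$ avoid $A$
and $12$ meet it in two points, so $a(t)=4+12t+12t^2$. The non-Fano matroid
$F_7^-$ is obtained by declaring another line to be a basis. That line meets
$A$ in one point, so now $a(t)=4+13t+12t^2$.

The matroid $P_8$ is represented over the field with three elements by
$$
\left[\begin{array}{rrrrrrrr}
1&0&0&0&0&1&1&-1\\
0&1&0&0&1&0&1&1\\
0&0&1&0&1&1&0&1\\
0&0&0&1&-1&1&1&0
\end{array}\right].
$$
Its dependent sets of size four are $1458$ and $2367$, together with
$$
2345,\quad 1346,\quad 1247,\quad 1238,\quad 1567,\quad 2568,\quad 3578,
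\quad 4678 .
$$
Each of the last eight meets $A=\{1,4,5,8\}$ in two elements, so
$a(t)=t(16+28t+16t^2)$. All three quadratics have negative discriminant.
\end{proof}

\subsection{The doubled five-point line}

Let $Q(x)=\sum_{1\le i<j\le5}x_ix_j$ be the sum over the bases of $U_{2,5}$. In
the parallel double, let $A$ be the set of new elements and call their
variables $y_1,\dots,y_5$. Then
$$
a(t)=Q(x+ty).
$$
Since $2Q=(\sum x_i)^2-\sum x_i^2$, the form $Q$ has one positive and four
negative eigenvalues. It follows that $a(t)$ has real zeros for positive $x$
and $y$, so every Toeplitz minor takes nonnegative values there.

A smooth function $f$ on $(0,\infty)^n$ is \textbf{completely monotone} if
$(-1)^{|\alpha|}\partial^\alpha f\ge0$ for every multi-index $\alpha$. By the
Bernstein--Hausdorff--Widder--Choquet theorem (see \cite[\S~2]{SS}), such a
function is the Laplace transform of a positive measure on $[0,\infty)^n$.
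Scott and Sokal \cite{SS} showed that $1/Q$ is not completely monotone. We
include a short verification of their result in the next proof.

\begin{lemma}\label{lem:line}
The parallel double of $U_{2,5}$ is not coefficientwise totally positive.
\end{lemma}

\begin{proof}
Let $D_n=\det(a_{1+j-i})_{i,j=1}^n$, with $D_0=1$. Since $a(t)$ is quadratic,
these determinants are tridiagonal and satisfy
$D_n=a_1D_{n-1}-a_0a_2D_{n-2}$. As $a_0=Q(x)$, this gives
$$
\frac1{Q(x-ty)}=\sum_{n\ge0}\frac{D_n(x,y)}{Q(x)^{n+1}}\,t^n .
$$
By Taylor's formula, the coefficient of $y^\alpha$ in $D_n/Q(x)^{n+1}$, for
$|\alpha|=n$, is $(-1)^{n}\partial^\alpha Q^{-1}(x)/\alpha!$. If every $D_n$
had nonnegative coefficients, $1/Q$ would be completely monotone, and we could
write
$$
\frac1{Q(x)}=\int e^{-x\cdot u}\,d\mu(u)\qquad\text{for }x\in(0,\infty)^5,
$$
with $\mu$ a positive measure.

Choose real linear coordinates in which $Q=z_0^2-z_1^2-\dots-z_4^2$, and let
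$\square=\partial_{z_0}^2-\partial_{z_1}^2-\dots-\partial_{z_4}^2$. Then
$\square e^{-x\cdot u}=q(u)e^{-x\cdot u}$ for a real quadratic form $q$.
Differentiating under the integral sign, which is allowed in the open orthant,
gives
$$
\square^2Q^{-1}=\int q(u)^2e^{-x\cdot u}\,d\mu(u)\ge0 .
$$
On the other hand, direct differentiation gives
$\square Q^{-\beta}=\big(4\beta(\beta+1)-10\beta\big)Q^{-\beta-1}$. Hence
$\square Q^{-1}=-2Q^{-2}$ and $\square^2Q^{-1}=-8Q^{-3}<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
Series-parallel extensions of a sixth-root-of-unity matroid are again
sixth-root-of-unity matroids. So (a) implies (b) by Lemmas~\ref{lem:schur},
\ref{lem:cert} and~\ref{lem:unimodular}. Clearly (b) implies (c).

Assume (c). Then $M$ is coefficientwise totally positive, being a minor of its
parallel double. By Lemmas~\ref{lem:minors} and~\ref{lem:nonreal}, none of the
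last five matroids in \eqref{eq:list} is a minor of $M$. Suppose that $U_{2,5}$
is a minor of $M$. In the parallel double of $M$, delete the copies of all
elements outside this minor, and then perform the deletions and contractions
that produce the minor. The result is the parallel double of $U_{2,5}$, which
contradicts Lemmas~\ref{lem:minors} and~\ref{lem:line}. The parallel double of
$M^*$ is also coefficientwise totally positive, by (c) and duality. So $M^*$
has no $U_{2,5}$ minor either, that is, $M$ has no $U_{3,5}$ minor. This
proves~(a).

A binary or ternary matroid never has $U_{2,5}$ or $U_{3,5}$ as a minor, so for
these matroids the doubles are not needed. Finally, a binary matroid with no
$F_7$ or $F_7^*$ minor is regular, by Tutte's theorem (see \cite{Oxley}).
\end{proof}

\section{Pairs of bases}\label{sec:pairs}

Log-concavity involves only packings of order two, and it survives in some
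matroids for which larger Toeplitz minors are negative. We first give the
examples where it fails, and then construct certificates for the remaining
binary matroids.

\subsection{Spikes}\label{sec:spikes}

Let $\K$ be a field, let $n\ge2$, and let $b_0,\dots,b_n$ be a basis of
$\K^{n+1}$. Consider the matroid of the $2n+2$ vectors
$$
p=b_0,\qquad q=b_1+\dots+b_n,\qquad u_i=b_i,\quad v_i=b_0+b_i
\quad(1\le i\le n).
$$
We call the pairs $\{u_i,v_i\}$ its \textbf{legs}. When $n=3$ and $\K$ has two
elements, this matroid is $S_8$. Seymour and Welsh \cite{SW} found that two
elements of $S_8$ are positively correlated in a uniformly random basis, and
Huh, Schr\"oter and Wang \cite{HSW} used matroids of this shape to bound
correlation constants from below. They also showed that, for a single basis,
the correlation ratio is at most $2$ in every matroid. When the complement is
required to be a basis too, there is no such bound.

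\begin{proposition}\label{prop:spike}
For this matroid and $A=\{p,q\}$,
$$
N_0=N_2=n\,2^{n-1},\qquad
N_1=2\,\big|\{J\subseteq\{1,\dots,n\}:|J|\neq0\text{ in }\K\}\big| .
$$
\end{proposition}

\begin{proof}
A basis containing $p$ has at most one element from each leg. If it also
contains $q$, it has one element from each of $n-1$ legs. All $n2^{n-1}$ such
sets are bases. The complement of such a set consists of one whole leg and one
element from every other leg, so it is a basis as well. This gives $N_2$, and
$N_0=N_2$ by taking complements.

A basis containing $p$ but not $q$ has one element from every leg, and all
$2^n$ such sets are bases. The complement consists of $q$, the vectors $v_i$
for $i$ in some set $J$, and the vectors $u_i$ for $i\notin J$. These last $n$
vectors are independent and add up to $q+|J|b_0$, and $b_0$ is not in their
span. So the complement is a basis exactly when $|J|\ne0$ in $\K$. Exchanging
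the two bases gives the factor $2$.
\end{proof}

For example, in $S_8$ we have $(N_0,N_1,N_2)=(12,8,12)$. The packing polynomial
is $12s_2-4s_{11}$, and the coefficient of $x^E$ in $a_1^2-a_0a_2$ is $-4$.

\subsection{Certificates of order two}

The certificate in Lemma~\ref{lem:unimodular} consists of one tensor. For the
binary affine geometry $\AG$, whose elements are the eight points of
$\mathbb F_2^3$, we use a whole orbit of tensors.

\begin{lemma}\label{lem:affine}
The matroids $F_7$, $F_7^*$ and $\AG$ have certificates of order two.
\end{lemma}

\begin{proof}
Let $M$ be one of these, and fix $m$. If no packing has multiplicity $m$, we
need no tensors in $H_m$. Otherwise let $M_0$ be obtained by contracting the
elements with $m_e=2$ and deleting those with $m_e=0$. Packings of multiplicity
$m$ correspond to pairs of complementary bases of $M_0$. Since $\SU(2)$ acts
trivially on $\bigwedge^0\C^2$ and $\bigwedge^2\C^2$, the space $H_m$ is
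identified with the space for $M_0$ with all multiplicities equal to $1$. If
$M_0$ has at most six elements, then it is regular, since it is binary and too
small to have an $F_7$ or $F_7^*$ minor. In this case
Lemma~\ref{lem:unimodular} provides the required tensor.

The matroid $M_0$ has an even number of elements, so the only remaining case is
$M=\AG$ and $m=(1,\dots,1)$. The invariants in $H_m=(\C^2)^{\otimes8}$ have a
basis indexed by the noncrossing pairings of eight points, so they form a space
of dimension $14$. Write $\xi(S)$ for the coordinate at $(S,E\setminus S)$.
Invariance under diagonal matrices shows that $\xi(S)=0$ unless $|S|=4$.
Invariance under $\eps_1\mapsto\eps_2$, $\eps_2\mapsto-\eps_1$ then shows that
$\xi(E\setminus S)=\xi(S)$.

The four-element sets that are not bases are the $14$ affine planes, which form
$7$ complementary pairs. Vanishing on them imposes at most $7$ linear
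conditions, so some nonzero invariant $\xi$ is supported on bases. The affine
group permutes the tensor factors, preserves invariance, and is transitive on
the bases. Hence $\sum_\sigma|\xi(\sigma S)|^2$, summed over this group, is a
positive constant on bases and is zero elsewhere. The complement of a basis of
$\AG$ is a basis, so after rescaling, the translates of $\xi$
satisfy~\eqref{eq:cert} in $H_m$.
\end{proof}

\begin{lemma}\label{lem:sums}
If $M'$ and $M''$ have certificates of order two, then so do their direct sum
and any $2$-sum.
\end{lemma}

\begin{proof}
Let the certificates be $(\xi'_j)$ and $(\xi''_k)$. For the direct sum, take
the tensors $\xi'_j\otimes\xi''_k$.

In a $2$-sum the ground sets share one element $p$, which is neither a loop nor
a coloop in either matroid. The bases of the $2$-sum are the sets
$(B'\cup B'')\setminus\{p\}$, where $B'$ and $B''$ are bases of $M'$ and $M''$
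and exactly one of them contains $p$. The coefficient of $\eps_1\wedge\eps_2$
in $u\wedge v$ is an invariant bilinear form on $H$. It pairs $\eps_P$ only
with $\eps_{P^c}$, with value $\pm1$. Contracting the two factors at $p$ by
this form gives invariant tensors
$$
\xi_{jk}(S',S'')=\sum_{P\subseteq\{1,2\}}\pm\,\xi'_j(S',P)\,\xi''_k(S'',P^c).
$$
Here $S'$ and $S''$ are pairs of subsets of the two ground sets with $p$
removed, and $P$ records which members of the pair $S'$ receive $p$.

All the $\xi'_j$ are supported on pairs of bases, so the sizes of $S'_1$ and
$S'_2$ determine the only $P$ that can contribute. Therefore
$$
\sum_{j,k}|\xi_{jk}(S',S'')|^2
=\sum_P\Big(\sum_j|\xi'_j(S',P)|^2\Big)\Big(\sum_k|\xi''_k(S'',P^c)|^2\Big).
$$
This equals $1$ when $S'_1\cup S''_1$ and $S'_2\cup S''_2$ are bases of the
$2$-sum, and $0$ otherwise.
\end{proof}

We now follow the route that Choe and Wagner \cite{CW} took to show that a
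binary matroid is Rayleigh if and only if it has no $S_8$ minor. It rests on
two structural facts. Every matroid is built from $3$-connected minors of
itself by direct sums and $2$-sums (see \cite[\S~8.3]{Oxley}). And, by a result
of Seymour, a $3$-connected binary matroid with no $S_8$ minor is regular or is
one of $F_7$, $F_7^*$, $\AG$ (see \cite[\S~3]{CW}).

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By these facts and Lemmas~\ref{lem:unimodular}, \ref{lem:affine}
and~\ref{lem:sums}, a binary matroid with no $S_8$ minor has a certificate of
order two. By Lemmas~\ref{lem:cert} and~\ref{lem:schur}, all its $2\times2$
Toeplitz minors have nonnegative coefficients. We saw that $S_8$ is not
coefficientwise log-concave, so by Lemma~\ref{lem:minors} neither is any
matroid with an $S_8$ minor.

For the matroid of Proposition~\ref{prop:spike}, the coefficient of $x^E$ in
$c\,a_1^2-a_0a_2$ is $cN_1-N_0\le(4|c|-n)2^{n-1}$. This is negative when
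$n>4|c|$.
\end{proof}

\subsection{Balanced partitions}

Akrami, Raj and V\'egh \cite{ARV} proved that if the ground set of a matroid
can be partitioned into $r$ bases, then the partition can be chosen so that the
numbers $|B_c\cap A|$ differ by at most one. Proposition~\ref{prop:spike} shows
that such balanced partitions can be an arbitrarily small fraction of all
partitions, even when $|A|=r=2$. For spanning trees, however, the balanced
pattern is always a most frequent one. Let $N(\mu)$ be the number of ordered
partitions of $E$ into bases $B_1,\dots,B_r$ with $|B_c\cap A|=\mu_c$ for
each~$c$.

\begin{corollary}
Let $M$ be a sixth-root-of-unity matroid or a binary matroid with no $S_8$
minor. If $\lambda$ and $\mu$ are partitions of $|A|$ with at most $r$ parts,
and $\lambda$ dominates $\mu$, then $N(\mu)\ge N(\lambda)$.
\end{corollary}

\begin{proof}
The number $N(\mu)$ is the coefficient of $x^E$ in
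$a_{\mu_1}\cdots a_{\mu_r}$. We can pass from $\lambda$ to $\mu$ by steps that
replace two parts $k+1$ and $l-1$ by $k$ and $l$, where $k\ge l$. The
difference $a_ka_l-a_{k+1}a_{l-1}$ is a $2\times2$ Toeplitz minor, and it has
nonnegative coefficients because $M$ has a certificate of order two.
\end{proof}

Outside the binary and ternary classes, we have not determined which matroids
are themselves coefficientwise totally positive. For the uniform matroid of
rank $n$ on $m+n$ elements, with variables $x_1,\dots,x_m$ on $A$ and
$1/y_1,\dots,1/y_n$ on its complement, $a_k$ is a fixed monomial times
$e_k(x)e_k(y)$. That all Toeplitz minors of this sequence have nonnegative
coefficients is a conjecture of Sokal (see \cite{AKOS}), which we do not
settle. Lemma~\ref{lem:line} shows that its extension to the parallel doubles
of uniform matroids is false.

\end{document}
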